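\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Dis}{\operatorname{Dis}}
\newcommand{\Split}{\operatorname{Split}}

\title{A Counting Dichotomy for $k$-Negations Fragments\\ of First-Order Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study formulae built from existential quantification, conjunction and at most $k$ negations over a fixed structure. Our main result is a dichotomy for all finite structures: either counting the solutions of such formulae takes polynomial time for every $k$, with an exponent independent of $k$, or it is \#P-hard already for $k=0$. The dividing line is strong balance. Thus the counting dichotomy of Bulatov and of Dyer and Richerby extends from conjunctions to formulae with any fixed number of negations. The proof is a quantifier elimination down to level sets of additive invariants.

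We also prove a lower bound for arbitrary structures, finite or infinite. If a non-rectangular relation is definable without negation, then satisfiability in the $k$-negations fragments is hard for every level of the polynomial hierarchy as $k$ grows. Consequently, weak Presburger arithmetic, shown tractable by Haase, Mansutti and Pouly, is maximal: adding any non-empty relation other than a shifted lattice makes it hard. Octagon arithmetic, which they proposed as the next case to study, is NP-hard with two negations.
\end{abstract}

\section{Introduction}

Deciding first-order sentences is PSPACE-hard over every structure with equality and at least two elements~\cite{Sto76}, so tractability has to come from restricting the formulae. The best understood restriction keeps only conjunction and existential quantification. This is the constraint satisfaction problem, whose decision version~\cite{Bul17,Zhu20} and counting version~\cite{Bul13,DR13} are classified for all finite structures. Haase, Mansutti and Pouly~\cite{HMP26} considered the \emph{$k$-negations fragment}, which consists of the formulae
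\[
  \Phi ::= \text{atom} \mid \Phi\land\Phi \mid \exists x\,\Phi \mid \lnot\Phi
\]
with at most $k$ occurrences of $\lnot$. It has boundedly many quantifier alternations and disjunctions, but any number of variables and conjunctions. They gave sufficient conditions for tractability, to be checked theory by theory, and verified them for weak Presburger arithmetic, the theory of $(\ZZ,0,1,+,=)$, and for two other arithmetic theories. This raises the question of which structures have tractable $k$-negations fragments. They suggested octagon arithmetic, whose atoms are $\pm x\pm y\le c$, and theories outside arithmetic as further cases.

Conjunctions of octagon constraints are decidable in polynomial time, but this does not suffice.

\begin{prop}\label{prop:oct}
Deciding sentences of octagon arithmetic with two negations is NP-hard.
\end{prop}
\begin{proof}
Given a 3-CNF formula, take integer variables $y_v$ for its variables and $x_C$ for its clauses. Let $\Gamma$ be the conjunction of $x_C+y_v\le1$ for $v\in C$ and of $x_C-y_v\le0$ for $\lnot v\in C$. For a $0/1$ vector $y$, these constraints always allow $x_C=0$, and they allow $x_C\ge1$ exactly when $y$ falsifies $C$. So satisfiability is equivalent to
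\[
 \exists y\,\Big(\bigwedge\nolimits_v 0\le y_v\le1\ \land\ \lnot\exists x\,\big(\Gamma\land\lnot\bigwedge\nolimits_C x_C\le0\big)\Big).\qedhere
\]
\end{proof}

The algorithm for weak Presburger arithmetic eliminates universal quantifiers by counting lattice points. Our main theorem says that, over a finite structure, being able to \emph{count} the solutions of conjunctions is always enough. The structures for which this counting is possible are the strongly balanced ones, defined in Section~\ref{sec:prelim}.

\begin{thm}\label{thm:main}
Let $\cA$ be a finite structure. If $\cA$ is strongly balanced then, for every $k$, the solutions of a formula with at most $k$ negations can be counted in polynomial time, and the degree of the polynomial does not depend on $k$. In particular, every $k$-negations fragment of $\cA$ is decidable in polynomial time. If $\cA$ is not strongly balanced, the counting problem is \#P-hard for every $k\ge0$.
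\end{thm}

The case $k=0$, and with it the hardness statement, is the theorem of Bulatov~\cite{Bul13} in the form given by Dyer and Richerby~\cite{DR13}. Our contribution is the algorithm for all $k$. The second theorem explains Proposition~\ref{prop:oct}, and holds for infinite structures too.

\begin{thm}\label{thm:hard}
Let $\cA$ be any structure in which a negation-free formula defines a relation that is not rectangular. Then for every $\ell\ge1$, deciding sentences with $O(\ell)$ negations over $\cA$ is $\Sigma_\ell^{\mathrm P}$-hard.
\end{thm}

Together with~\cite{HMP26}, the two theorems classify the decision problem for all expansions of weak Presburger arithmetic, all expansions of finite groups, all two-element structures and all finite graphs (Corollary~\ref{cor:dec}). We do not obtain a classification of the decision problem for all finite structures.

\subsection{Structure of this paper}
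Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:alg} turns strong balance into an algebraic tool. Section~\ref{sec:qe} states the quantifier elimination, derives Theorem~\ref{thm:main} from it, and reduces it to a covering problem in a direct product. That problem is solved in Section~\ref{sec:cover}, the technical core of the paper. Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}, and Section~\ref{sec:inst} instantiates both theorems.

\subsection{Related work}
Comparing two negation-free formulae is a problem with one negation. Its complexity over finite structures is studied in~\cite{IMMVW10,BCV13}. Madelaine and Martin~\cite{MM18} classify fragments obtained by forbidding logical symbols, rather than by bounding their number. Jonsson, Lagerkvist and Osipov~\cite{JLO24} allow boundedly many constraints from a second language. We know of no earlier classification covering all finite structures and all $k$.

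Several of our tools have precedents. Lemma~\ref{lem:exchange} is a variant of the automorphism criterion of~\cite{DR13}, which rests on an argument of Lov\'asz~\cite{Lov67}. Lemma~\ref{lem:product} adapts the vector representations of Cai, Chen and Lu~\cite{CCL16}. The plan of discarding sets of small density and applying inclusion--exclusion to the rest comes from quantifier elimination for modules~\cite{Bau76}, where it relies on Neumann's covering lemma~\cite{Neu54}. It is also the plan of~\cite{HMP26}. Unlike in a module, densities here vary with the parameters, and most of our work goes into this difference. The proof of Lemma~\ref{lem:finite} is a cluster expansion in the sense of statistical mechanics. Section~\ref{sec:hard} uses Palyutin's $h$-formulae~\cite{Pal80} and a preorder from the model theory of reduced products~\cite{DFV24}.

\section{Preliminaries}\label{sec:prelim}

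Structures have a finite relational signature that includes equality. Functions are replaced by their graphs, which costs no negations. A \emph{solution} of a formula is a satisfying assignment to its free variables. Negation-free formulae are also called \emph{primitive positive} (pp).

We write $[n]=\{1,\dots,n\}$. For $I\subseteq[n]$, we write $\bar I$ for the complement, $x_I$ for the restriction of a tuple, $\pr_I$ for the projection, and $B_I$ for $\prod_{i\in I}B_i$. For $S\subseteq Y\times X$, the \emph{fibre} over $y$ is $S_y=\{x:(y,x)\in S\}$, and $\pi S=\{y:S_y\ne\emptyset\}$. The relation $S$ is \emph{rectangular} if $ac,ad,bc\in S$ implies $bd\in S$, that is, if any two fibres are equal or disjoint. Here $a,b,c,d$ may be tuples.

A finite structure $\cA$ is \emph{strongly balanced} if, for every pp-definable $S\subseteq A^p\times A^q\times A^r$, the matrix $M(a,c)=|\{z:(a,c,z)\in S\}|$ becomes block diagonal with blocks of rank one after deleting zero rows and columns and permuting the others. We use three known results.
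\begin{itemize}
\item If $\cA$ is not strongly balanced, counting the solutions of conjunctions of atoms is \#P-hard~\cite{Bul13,DR13}.
\item Suppose the relations of a finite structure are preserved by a \emph{Mal'tsev operation}, that is, a map $\mu$ with $\mu(x,y,y)=\mu(y,y,x)=x$. Then pp-sentences are decidable in polynomial time~\cite{BD06}.
\item For all $q$ and $L$, every sufficiently large family of sets of size at most $q$ contains a \emph{sunflower} $H\cup I_1,\dots,H\cup I_L$, where $H,I_1,\dots,I_L$ are pairwise disjoint and the \emph{petals} $I_l$ are non-empty~\cite{ER60}.
\end{itemize}

\section{Exchange algebras and their invariants}\label{sec:alg}

\subsection{Exchange algebras}
An \emph{exchange algebra} is a finite set $B$ with a bijection $\psi\colon B^4\to B^4$ satisfying
\[
  \psi(a,a,a,b)=(a,a,a,b),\qquad \psi(c,d,c,d)=(c,d,d,c).
\]
We regard $\psi$ as four operations $\psi_1,\dots,\psi_4$. Products, subalgebras and quotients of exchange algebras are exchange algebras, because an injective or surjective self-map of a finite set is bijective. From now on ``algebra'' means exchange algebra, and $S\le B$ means that $S$ is a subalgebra. Singletons are subalgebras, and so is every relation pp-definable from subalgebras. The operation $\mu(x,y,z)=\psi_4(z,y,z,x)$ is Mal'tsev. Since $\mu(bc,ac,ad)=bd$, every subalgebra of a product is rectangular.

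\begin{lem}\label{lem:exchange}
If $\cA$ is strongly balanced, then $A$ carries an exchange algebra for which every relation of $\cA$ is a subalgebra of a power of $A$.
\end{lem}
\begin{proof}
Choose tuples $a,b,c,d$ such that both the pairs $(a_i,b_i)$ and the pairs $(c_i,d_i)$ list $A^2$. Let $s$ be the tuple over $A^4$ whose four rows are $ac,ad,ac,bd$, and let $s'$ have rows $ac,ad,ad,bc$. Let $\cB$ be a finite structure with a tuple $u$ of the same length, and let $M(e,f)$ count the homomorphisms $\cB\to\cA$ that send $u$ to $ef$. Strong balance gives
\[
  M(a,c)^2\,M(a,d)\,M(b,d)=M(a,c)\,M(a,d)^2\,M(b,c).
\]
So $(\cB,u)$ has equally many homomorphisms to $(\cA^4,s)$ and to $(\cA^4,s')$. Every homomorphism is uniquely a quotient map followed by an injective homomorphism. By induction on $|B|$, the numbers of injective homomorphisms therefore agree too. Taking $(\cB,u)=(\cA^4,s)$ yields an injective endomorphism $\psi$ of $\cA^4$ with $\psi(s)=s'$, as required.
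\end{proof}

Until the end of Section~\ref{sec:cover}, we fix a finite $\cA$ with such an algebra. Nothing else about $\cA$ is used.

\subsection{Invariants}
A map $f$ from an algebra $B$ to a commutative monoid is an \emph{invariant} if
\[
  \prod\nolimits_{l=1}^4 f(\psi_l(b_1,\dots,b_4))=\prod\nolimits_{l=1}^4 f(b_l)\qquad\text{for all } b_1,\dots,b_4\in B.
\]
A \emph{weight} is an invariant with values in $(\NN,+)$. The zeros of a weight form a subalgebra. Invariants obey three rules.
\begin{itemize}
\item[(I1)] Constants are invariants. Invariants are closed under the monoid operation, under inverses in a group, and under composition with homomorphisms of algebras or of monoids. If $h$ is a surjective homomorphism and $f\circ h$ is an invariant, so is $f$.
\item[(I2)] Let $S\le Y\times X$, and let $f$ be an invariant from $S$ to the multiplicative monoid of a commutative semiring. Then $y\mapsto\sum_{x\in S_y}f(y,x)$ is an invariant on $\pi S$.
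\item[(I3)] If $f$ is an invariant from $S\le Y\times X$ to an abelian group and $ac,ad,bc\in S$, then $f(ac)f(bd)=f(ad)f(bc)$.
\end{itemize}
Rule (I1) is immediate. Rule (I2) holds because $\psi$ maps $\prod_l S_{y_l}$ bijectively onto $\prod_l S_{\psi_l(y_1,\dots,y_4)}$. For (I3), apply $\psi$ to $(ac,ad,ac,bd)$ and cancel.

\subsection{Representations and product forms}
A \emph{sort} is a quotient of a non-empty subalgebra of $A$. There are finitely many sorts. A subalgebra $S$ of a product of sorts is stored as a pp-formula in the relations of $\cA$ and the subalgebras of products of at most two sorts. Coding elements of sorts by their preimages in $A$ gives a formula over a fixed finite set of relations preserved by $\mu$. Hence we can test in polynomial time whether a partial assignment extends to a point of $S$, and find such a point.

Let $S\le Y\times B_1\times\dots\times B_n$, where the $B_i$ are sorts and $Y$ is a product of sorts, possibly with no factors. A \emph{prefix} of length $i$ is a tuple $(y,x_1,\dots,x_i)$ that extends to a point of $S$. Write $a\sim_i b$ if some prefix of length $i-1$ can be extended both by $a$ and by $b$. By rectangularity, $\sim_i$ is a congruence on $\pr_iS$, and the extensions of each prefix form exactly one class. Both $\pr_iS$ and $\sim_i$ are computable in polynomial time.

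We use three semirings whose multiplication is a group: the quotients of non-zero polynomials in $\NN[\xi]$, the semiring $(\ZZ,\min,+)$, and $(\ZZ\times\QQ,\min,+)$ with the lexicographic order.

\begin{lem}\label{lem:product}
Let $f$ be an invariant from $S$ to one of these semirings, and let $f_i(u)$ be the sum of $f$ over the points extending a prefix $u$ of length $i$. There are invariants $\varphi_i$ on $\pr_iS$ with $f_i(ua)=f_{i-1}(u)\,\varphi_i(a)$. In particular,
\[
  f(y,x)=f_0(y)\,\varphi_1(x_1)\cdots\varphi_n(x_n).
\]
The $\varphi_i$ and the values of $f_0$ are computable with polynomially many evaluations of $f$, semiring operations and divisions.
\end{lem}
\begin{proof}
Each $f_i$ is an invariant by (I2). If the prefixes $u$ and $u'$ can both be extended by $a$, they have the same extensions $b$, and $f_i(ub)/f_i(ua)=f_i(u'b)/f_i(u'a)$ by (I3). Summing over $b$ shows that $\varphi_i(a)$ is well defined. It is an invariant by (I1).

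Compute $\varphi_n,\dots,\varphi_1$ in this order. To evaluate $f_i$ at a prefix, extend the prefix to a point $(y,x)$ and divide $f(y,x)$ by $\prod_{l>i}\varphi_l(x_l)$. Then $\varphi_i(a)=f_i(ua)/\sum_{b\sim_ia}f_i(ub)$ for any prefix $ua$.
\end{proof}

Each $\varphi_i(a)$ is stored as the quotient of a value of $f_i$ by a value of $f_{i-1}$. We apply the lemma only to minima and to $f=\xi^w$ for a weight $w$ of linear magnitude, so all these values have polynomial size. With $(\ZZ,\min,+)$ and trivial $Y$, the lemma writes a weight as a constant plus one weight per coordinate. We call the latter \emph{tables}, and store weights in this form.

\section{Quantifier elimination for strongly balanced structures}\label{sec:qe}

\subsection{Slices and simple sets}
For weak Presburger arithmetic, definable sets are represented in~\cite{HMP26} as Boolean combinations of boundedly many pp-definable sets. In general, a few negations can also express cardinality conditions.

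\begin{exa}
Let $E$ be the equivalence relation with classes $\{0\}$ and $\{1,2\}$. The structure $(\{0,1,2\},E)$ is strongly balanced. For $n$-tuples $x,x',y$, the formula
\[
 \lnot\exists x,x'\,\Big(\bigwedge\nolimits_i\big(E(x_i,y_i)\land E(x'_i,y_i)\big)\land x\ne y\land x'\ne y\land x\ne x'\Big)
\]
has four negations. It says that the $E^n$-class of $y$ has at most two elements, that is, $y$ has at most one non-zero entry. The number of non-zero entries is the binary logarithm of the class size, so it is a weight by (I2).\hfill$\diamond$
\end{exa}

We show that level sets of weights are all that has to be added. A \emph{slice} of \emph{level} $s$ is a set $\{x\in S:w(x)=s\}$, where $S$ is a subalgebra of a product of sorts and $w$ is a weight on $S$. A set is \emph{$t$-simple} if it is a Boolean combination of at most $t$ slices of level at most $t$. Two operations on slices of level at most $t$ are used throughout.

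\emph{Capping.} There is a finite list of weights on sorts such that every table $w_i$ has the same truncation $\min(w_i,t+1)$ as some member. Replacing the tables by these members does not change the slice. So all tables can be kept bounded.

\emph{Scaling.} Given slices defined by $w^j=s_j$, choose distinct primes $p_j>t$ and put $\lambda_j=\prod_{l\ne j}p_l$. For every set $J$ of indices and all $m_j\in\NN$,
\begin{equation}\label{eq:scale}
  \sum\nolimits_{j\in J}\lambda_jm_j=\sum\nolimits_{j\in J}\lambda_js_j\quad\Longleftrightarrow\quad m_j=s_j\text{ for all }j\in J.
\end{equation}
Indeed, the left side gives $m_j\equiv s_j\pmod{p_j}$, hence $m_j\ge s_j$, for each $j\in J$. In particular, an intersection of boundedly many slices of bounded level is a slice of bounded level.

\subsection{What the elimination achieves}

\begin{thm}\label{thm:proj}
For every $t$ there is $t'$ such that projecting away any set of coordinates from a $t$-simple set gives a $t'$-simple set. For fixed $t$, a description of linear size is computable in polynomial time, with a degree that does not depend on $t$.
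\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Hardness was recalled in Section~\ref{sec:prelim}. Let $\cA$ be strongly balanced. After renaming variables, a formula with at most $k$ negations can be written as $\exists x\,(\Gamma\land\lnot\Phi_1\land\dots\land\lnot\Phi_m)$, where $\Gamma$ is a conjunction of atoms, $m\le k$, and each $\Phi_i$ has fewer than $k$ negations. The solutions of $\Gamma$ form a slice of level $0$. By induction and Theorem~\ref{thm:proj}, we can compute a $t$-simple description of the solution set, with $t$ depending only on $\cA$ and $k$. Inclusion--exclusion reduces counting to boundedly many slices. The size of a slice is a coefficient of $\sum_{x\in S}\xi^{w(x)}$, which Lemma~\ref{lem:product} computes.
\end{proof}

From now on, \emph{bounded} means bounded in terms of $\cA$, $t$ and any parameters explicitly fixed. Finite objects depending only on these are built into the algorithm. A set is \emph{simple} if a $t'$-simple description of it, with bounded $t'$, can be computed within the bounds of Theorem~\ref{thm:proj}.

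\subsection{Reduction to boxes}
Write points as $(y,x)$, where $x=(x_1,\dots,x_n)$ is to be projected away. A $t$-simple set is a bounded union of \emph{cells}
\begin{equation}\label{eq:cell}
  X_0\setminus(X_1\cup\dots\cup X_d),\qquad X_j=\{(y,x)\in S_j: w^j(y,x)=s_j\},
\end{equation}
with $d$ and the levels $s_j$ bounded. Replacing $X_j$ by $X_j\cap X_0$, we always assume that $S_j\subseteq S_0$ and that $w^j\ge w^0$ on $S_j$. We call $S_0$ a \emph{box} if each of its non-empty fibres is a product $C_1(y)\times\dots\times C_n(y)$.

\begin{prop}\label{prop:box}
If $S_0$ is a box, the projection of the cell~\eqref{eq:cell} is simple.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
We use induction on the largest size $q\le|A|$ of a sort of a projected coordinate. The case $q=1$ is trivial. Otherwise it suffices to treat one cell. For every $i$ and every congruence $\theta$ on $\pr_iS_0$ other than equality, append the coordinate $x_i/\theta$ to $y$. Now compute the congruences $\sim_i$ of $S_0$ with respect to the enlarged $y$.

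If $\sim_i$ is equality, then $x_i$ is determined by the coordinates before it, and we delete it. Otherwise the $\sim_i$-class of $x_i$ is recorded in $y$, and every prefix over $y$ can be extended by every element of that class. These changes replace $S_0$ by an isomorphic algebra that is a box. The subalgebras $S_j$ and the weights carry over, and Lemma~\ref{lem:product} gives their new tables. Proposition~\ref{prop:box} removes $x$. The appended coordinates have sorts of size less than $q$, so the induction hypothesis removes them.
\end{proof}

\section{Proof of Proposition~\ref{prop:box}}\label{sec:cover}

Call $y\in\pi S_0$ \emph{covered} if the cell has no point over $y$. We show that the set of covered $y$ is simple. The number of points over $y$ is a linear function $\Lambda$ of a vector $G(y)$ of generating polynomials. It is easy to evaluate, and the difficulty is to describe its zeros. We prove that at each zero, $\Lambda$ also vanishes on $G(y)\,\cU$ for some ring $\cU$ from a fixed finite list, and that an associated weight is bounded (Lemma~\ref{lem:robust}). Where this weight is bounded, $G(y)$ takes only boundedly many values up to units of $\cU$ (Lemma~\ref{lem:finite}). Each value then defines a simple set (Lemma~\ref{lem:flat}).

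\subsection{Setup}\label{sec:setup}
Let $\sim_i^j$ be the congruence $\sim_i$ of $S_j$. By Lemma~\ref{lem:product} for $(\ZZ,\min,+)$,
\[
  w^j(y,x)=w^j_*(y)+\sum\nolimits_{i=1}^n w_i^j(x_i),
\]
where $w^j_*(y)$ is the minimum over the fibre and $w^j_i$ is a weight on $\pr_iS_j$ with a zero in every $\sim_i^j$-class. Let $F_j\le S_j$ consist of the points with $w_i^j(x_i)=0$ for all $i$. The extensions of a prefix within $F_j$ are exactly the zeros of $w^j_i$ in one $\sim^j_i$-class.

We often omit $y$ from the notation. The set $C_i$ is a $\sim_i^0$-class. Let $P_i\le C_i$ be its set of zeros of $w_i^0$, and let $P=\prod_iP_i$. A \emph{defect} of $x$ is a coordinate $i$ with $x_i\notin P_i$. Since $w^j\ge w^0$,
\begin{equation}\label{eq:few}
  \text{every point of }F_{j,y}\text{ has at most }w^j_*(y)\text{ defects.}
\end{equation}
Now cap the tables $w^j_i$, and then multiply $w^j$ and $s_j$ by the scaling factor $\lambda_j$. This preserves $X_j$, $F_j$, $P_i$ and~\eqref{eq:few}. For $J\subseteq[d]$ put
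\[
  S_J=S_0\cap\bigcap_{j\in J}S_j,\quad W^J=w^0+\sum_{j\in J}w^j,\quad \sigma_J=s_0+\sum_{j\in J}s_j,\quad G_J(y)=\sum_{x\in S_{J,y}}\xi^{W^J(y,x)},
\]
and let $T=\sigma_{[d]}$. Let $e_J(y)$ be the minimum of $W^J$ on $S_{J,y}$, or $\infty$ if the fibre is empty. By (I2), $e_J$ is a weight on $\pi S_J$. So for every family $\cJ$ the region
\[
  R=\{y\in\pi S_0:\ \{J:e_J(y)\le T\}=\cJ\}
\]
is simple, and it suffices to treat one non-empty region. Its family $\cJ$ is closed under subsets. If $\cJ=\emptyset$, all of $R$ is covered, so assume otherwise. If $\{j\}\notin\cJ$ then $X_j$ has no point over $R$. We discard such indices, keeping $T$ unchanged. Finally, let $Y=\bigcap_{J\in\cJ}\pi S_J$. This is a subalgebra containing $R$, and below $y$ ranges over $Y$.

\subsection{Densities and full coordinates}

\begin{lem}\label{lem:pivot}
Let $S$ be a non-empty subalgebra of a product $B_{[n]}$ of sorts, and let $h\colon S\to H$ be a surjective homomorphism.
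\begin{enumerate}
\item[(a)] Sample $x\in S$ by choosing each coordinate uniformly among the extensions of the current prefix. Then each value of $h$ has probability at least $|A|^{-|H|}$.
\item[(b)] If $S=B_{[n]}$, the density of each set $h^{-1}(c)$ is a fraction with denominator at most $|A|^{|H|}$.
\end{enumerate}
\end{lem}
\begin{proof}
By rectangularity, the sets of values of $h$ reachable from the prefixes of length $i$ form a partition of $H$. Each partition refines the previous one, and does so strictly for $i$ in a set $K$ with $|K|<|H|$. At a coordinate outside $K$, no choice changes the reachable set. This proves~(a).

For (b), let $\nu(c,z)$ be the number of $a\in B_K$ with $h(a,z)=c$. We have just seen that $\nu$ is positive on all of $H\times B_{\bar K}$, and it is an invariant by (I2). By (I3), the ratios $\nu(c,z)/\nu(c',z)$ do not depend on $z$. As $\sum_c\nu(c,z)=|B_K|$, neither does $\nu(c,z)$. So the density is $\nu(c,z)/|B_K|$.
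\end{proof}

\begin{cor}\label{cor:light}
If every point of a subalgebra of $S_{0,y}$ has at most $r$ defects, then at most $r|A|^{|A|}$ coordinates are defects of any of its points.
\end{cor}
\begin{proof}
Apply (a) to each coordinate projection and take the expected number of defects.
\end{proof}

A coordinate $i$ is \emph{$j$-full} at $y$ if $\pr_iF_{j,y}=P_i$ and $P_i$ lies in a single $\sim^j_i$-class.

\begin{lem}\label{lem:full}
\begin{enumerate}
\item[(a)] If all coordinates outside $K$ are $j$-full, every element of $P_{\bar K}$ extends to a point of $F_{j,y}$.
\item[(b)] Let $y\in R$. For all but boundedly many $i$ that are not $j$-full, $P_i$ is not contained in the zeros of $w^j_i$ within any one $\sim^j_i$-class.
\end{enumerate}
\end{lem}
\begin{proof}
At a $j$-full coordinate, the extensions of any prefix of $F_{j,y}$ are exactly $P_i$. This gives (a). For (b), we have $w^j_*(y)\le T$. By~\eqref{eq:few} and Corollary~\ref{cor:light}, $\pr_iF_{j,y}\subseteq P_i$ for all but boundedly many $i$. Suppose that for such an $i$, the set $P_i$ lies in the zero set $O$ of one class. Since $\pr_iF_{j,y}$ is a non-empty union of zero sets of classes, $\pr_iF_{j,y}=P_i=O$. So $i$ is $j$-full.
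\end{proof}

\subsection{Profiles and factorisation}
Fix $\Delta\subseteq[d]$ and let $\cJ_\Delta=\{J\in\cJ:J\subseteq\Delta\}$. A \emph{profile} is a vector $m$ indexed by $\{0\}\cup\Delta$, with $m_0\in\lambda_0\NN$ and $m_j\in\lambda_j\NN\cup\{\infty\}$. It is \emph{exposed} if $m_0=s_0$ and $m_j\ne s_j$ for all $j\in\Delta$. The profile of a point $x\in S_{0,y}$ has $m_j=w^j(y,x)$ if $x\in S_{j,y}$, and $m_j=\infty$ otherwise.

We work with vectors of polynomials indexed by $\cJ_\Delta$, multiplied componentwise. Put
\[
  [m]_J=\xi^{\,m_0+\sum_{j\in J}m_j},\qquad
  \Lambda(f)=\sum\nolimits_{J\in\cJ_\Delta}(-1)^{|J|}\cdot(\text{coefficient of }\xi^{\sigma_J}\text{ in }f_J),
\]
where $\xi^\infty=0$. Then $[m+m']=[m][m']$. If $y\in R$, $m$ is the profile of a point and $m'$ is any profile, then
\begin{equation}\label{eq:lambda}
  \Lambda([m+m'])=1\text{ if }m+m'\text{ is exposed, and }\Lambda([m+m'])=0\text{ otherwise.}
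\end{equation}
Indeed, for the sum over all $J\subseteq\Delta$ this is inclusion--exclusion together with~\eqref{eq:scale}. The terms with $J\notin\cJ$ vanish, since $m_0+\sum_{j\in J}m_j\ge e_J(y)>T$.

For $I\subseteq[n]$ and $a,b\in\pr_IS_j$, write $a\mathrel{\theta^j_I}b$ if two points of $S_j$ take the values $a$ and $b$ on $I$ and agree elsewhere. By rectangularity, this is a congruence, and replacing $x_I$ by an equivalent tuple keeps any point in $S_j$. The \emph{local profile} $m(a)$ of $a\in C_I$ has $m_j=\sum_{i\in I}w^j_i(a_i)$ if $j=0$ or $a$ is $\theta^j_I$-equivalent to an element of $P_I$, and $m_j=\infty$ otherwise. Define
\[
  g_I=\frac1{|P_I|}\sum_{a\in C_I}[m(a)],\qquad
  Z_K=\sum_{\substack{x\in S_{0,y}\\ \text{all defects in }K}}[\text{profile of }x].
\]
Thus $Z_{[n]}$ is the vector $G(y)=(G_J(y))_{J\in\cJ_\Delta}$.

A set $K\subseteq[n]$ is a \emph{core} if all coordinates outside it are $j$-full for every $j\in\Delta$, and each $S_{J,y}$ with $J\in\cJ_\Delta$ has a point with all defects in $K$. Supersets of cores are cores. If $I$ avoids a core, the elements of $P_I$ have local profile $0$, so every component of $g_I$ has constant term $1$.

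\begin{lem}\label{lem:density}
Let $K$ be a core and $a\in C_K$. The proportion of $z\in P_{\bar K}$ for which $(a,z)$ has a given profile is a fraction whose denominator is bounded in terms of $|K|$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:full}(a), for $j\in\Delta$ the set $\{b:(b,z)\in S_{j,y}\}$ is non-empty, so it is a $\theta^j_K$-class. Sending $z$ to the tuple of these classes is a homomorphism $h$ from $P_{\bar K}$ to an algebra of size at most $|A|^{d|K|}$. The tables vanish on $z$, so the profile depends only on $a$ and $h(z)$. Apply Lemma~\ref{lem:pivot}(b).
\end{proof}

The next lemma says that defects at most locations contribute independently of the core.

\begin{lem}\label{lem:petal}
For every $q$ there is a bounded $L$ with the following property. Let $K$ be a core, and let $K,I_1,I_2,\dots$ be pairwise disjoint sets of size at most $q$. Then $Z_{K\cup I_l}=Z_K\,g_{I_l}$ for all but at most $L$ indices $l$.
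\end{lem}
\begin{proof}
It suffices to treat one component $J\in\cJ_\Delta$. Choose $x^0\in S_{J,y}$ with all defects in $K$. For $I=I_l$, let $\theta$ be the intersection of the $\theta^j_I$, $j\in J$, on $C_I\cap\bigcap_{j\in J}\pr_IS_j$. For $a$ in this set let
\[
  f_l(a)=\sum\nolimits_{b\mathrel\theta a}\xi^{\,\sum_{j\in\{0\}\cup J}\sum_{i\in I}w^j_i(b_i)}.
\]
Let $U_l$ be the set of $a\in C_I$ such that, for each $j\in J$, some point of $S_{j,y}$ with all defects in $K\cup I$ equals $a$ on $I$. It is a union of $\theta$-classes. By Lemma~\ref{lem:full}(a) it contains $P_I$, and also every $a$ whose local profile is finite on $J$.

Suppose first that $f_l$ has a constant value $f$ on $U_l$. Then every $\theta$-class in $U_l$ contains exactly $f(0)>0$ elements of $P_I$. So $U_l$ is exactly the set of tuples with local profile finite on $J$, it has $|P_I|/f(0)$ classes, and $(g_I)_J=f/f(0)$. Now fix the coordinates outside $I$, with all defects in $K$. The completions to a point of $S_{J,y}$, if there are any, form a class in $U_l$. They contribute $f$ to $(Z_{K\cup I})_J$ and $f(0)$ to $(Z_K)_J$, times the same monomial. Hence the required identity holds.

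It remains to bound the number of $l$ for which some $a_l\in U_l$ has $f_l(a_l)\ne f_l(x^0_{I_l})$. For such an $l$ and $j\in J$, take $x\in S_{j,y}$ witnessing $a_l\in U_l$. By Lemma~\ref{lem:full}(a), some $x'\in S_{j,y}$ equals $x^0$ on $I_l$ and equals $x$ outside $K\cup I_l$. Then $x^{j,l}=\mu(x,x',x^0)\in S_{j,y}$ equals $a_l$ on $I_l$ and $x^0$ outside $K\cup I_l$.

Put $b=|A|^q$. If there are more than $b|A|^{qd}$ such indices, we may assume that $l=1,\dots,b+1$ have the same tuple $(x^{j,l}_K)_{j\in J}$. For $2\le l\le b+1$, the point $\mu(x^{j,1},x^{j,l},x^0)$ equals $a_1$ on $I_1$, equals $\mu(x^0_{I_l},a_l,x^0_{I_l})$ on $I_l$, and equals $x^0$ everywhere else, including on $K$. It does not depend on $j$, so it lies in $S_{J,y}$.

For $z\in\pr_{\bar I_1}S_{J,y}$, let $H(z)$ be the value of $f_1$ on the completions of $z$. This is an invariant by (I2). Starting from $x^0_{\bar I_1}$, we have found changes on each of the disjoint sets $I_2,\dots,I_{b+1}$ that multiply $H$ by $\rho=f_1(a_1)/f_1(x^0_{I_1})\ne1$. By rectangularity and (I3), any $c$ of these changes can be made together, and they multiply $H$ by $\rho^c$. As $\rho$ is positive for $\xi>0$, it has infinite order. So $H$ takes $b+1$ values, although $f_1$ has at most $b$ arguments. This is a contradiction.
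\end{proof}

\subsection{Clean coordinates}
We now construct weights that count exceptional coordinates. For $a\in\pr_iS_j$, let $\delta^j(a)$ be the minimum of $w^0_i$ on the $\theta^j_{\{i\}}$-class of $a$. The \emph{signature} $\kappa_i(y)$ is the tuple consisting of $|P_i|$ and the polynomials
\[
  E^j=\sum_{\substack{a,b\in\pr_iF_{j,y}\\ a\sim^j_ib}}\xi^{w^0_i(a)}\quad(j\in[d]),\qquad
  Q^J=\sum_{a}\eta^{\sum_{j\in J}\delta^j(a)}\prod_{j\in\{0\}\cup J}\xi_j^{w^j_i(a)}\quad(J\in\cJ),
\]
where in $Q^J$ the element $a$ ranges over $C_i\cap\bigcap_{j\in J}\pr_iS_j$. On $Y$ all these polynomials are non-zero, and they are multiplicative invariants by (I1) and (I2). If $E^j$ is constant then $E^j\le|P_i|^2$. Moreover, $E^j=|P_i|^2$ exactly when $i$ is $j$-full.

The \emph{kind} of $i$ at $y$ is its signature together with the multiset of local profiles of the elements of $C_i$, taken for $\Delta=[d]$. Since the tables are bounded, only boundedly many kinds occur over all inputs. To a set $\alpha$ of kinds we attach the following objects.
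\begin{itemize}
\item $\Delta$ is the set of $j$ such that every kind in $\alpha$ is $j$-full. Profiles now refer to this $\Delta$.
\item $N$ is the monoid generated by the local profiles occurring in the kinds in $\alpha$.
\item $\hat N$ is the monoid of profiles $m$ such that, for each $J\in\cJ_\Delta$, some $m'\in N$ has $m'_0=m_0$ and $m'_j\in\{m_j,\infty\}$ for all $j\in J$.
\item $\cR$ is the ring $(\QQ[\xi]/(\xi^{T+1}))^{\cJ_\Delta}$, and $\cU\subseteq\cR$ is the linear span of $\{[m]:m\in\hat N\}$.
\end{itemize}
Note that $\cU$ is a subring containing $1$, and that $\Lambda$ is well defined on $\cR$.

\begin{lem}\label{lem:clean}
There is a map $\phi$ from signatures to $\NN$, vanishing on the signatures of $\alpha$, such that $\gamma(y)=\sum_i\phi(\kappa_i(y))$ is a weight on $Y$ and the following holds. Call $i$ \emph{clean} if $\phi(\kappa_i(y))=0$. Then clean coordinates are $j$-full for all $j\in\Delta$, and $g_I\in\cU$ for every set $I$ of clean coordinates.
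\end{lem}
\begin{proof}
Under componentwise multiplication, the signatures generate a torsion-free abelian group, which we view as a lattice. Let $\mathcal C$ be the rational cone generated by all signatures and by the inverses of those of $\alpha$. Choose an integer linear functional $\phi$ that is non-negative on $\mathcal C$ and vanishes there only on $\mathcal C\cap-\mathcal C$. It vanishes on the signatures of $\alpha$, and $\gamma$ is a weight by (I1). If $\phi(\kappa)=0$, clearing denominators gives an identity
\[
  \kappa\cdot(\text{a product of signatures})=\text{a product of signatures of kinds in }\alpha.
\]
For $j\in\Delta$, the product of the $E^j$ on the right equals the product of the $|P_i|^2$. So the same holds on the left. There each $E^j$ must be constant, hence at most $|P_i|^2$, hence equal to it. Thus every factor on the left is $j$-full. In particular, it belongs to a kind that contains the local profile $0$.

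Let $J\in\cJ_\Delta$. Setting $\eta=0$ in $Q^J$ gives the generating polynomial of the local profiles that are finite on $J$, restricted to $\{0\}\cup J$. For a product of signatures it does the same for the sums of local profiles, one from each factor. By inclusion--exclusion over the subsets of $J$, the two sides of the identity have the same multiset of sums restricted to $\{0\}\cup J$. Choosing $0$ in all factors on the left except $\kappa$ shows that every local profile of a clean coordinate lies in $\hat N$.

Finally, let $I$ be a set of clean coordinates, $a\in C_I$ and $j\in\Delta$. Suppose each $a_i$ is $\theta^j_{\{i\}}$-equivalent to some $p_i\in P_i$. The tuple $(p_i)_{i\in I}$ occurs in a point of $S_{j,y}$ by Lemma~\ref{lem:full}(a), and we can change it into $a$ one coordinate at a time. So $m(a)$ agrees with $\sum_im(a_i)$ wherever this sum is finite. Hence $m(a)\in\hat N$, and $g_I\in\cU$.
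\end{proof}

\subsection{Coverings are robust}

\begin{lem}\label{lem:robust}
For every covered $y\in R$ there is a set $\alpha$ of kinds for which $\gamma(y)$ is bounded and $\Lambda(G(y)\,\cU)=\{0\}$.
\end{lem}
\begin{proof}
Let $\beta$ be a sufficiently fast growing function, independent of the input. Start with all kinds in $\alpha$, and let $p$ denote the current number of coordinates whose kind is outside $\alpha$. While some kind in $\alpha$ occurs fewer than $\beta(p)$ times at $y$, remove it. At the end $p$ is bounded, so $\gamma(y)$ is bounded, and each kind in $\alpha$ occurs at least $\beta(p)$ times. Let $K_0$ consist of these $p$ coordinates and of the defects of one point of minimum weight in each $S_{J,y}$, $J\in\cJ_\Delta$. It is a core of size at most $p+2^dT$.

\emph{Step 1: no point has an exposed profile.} Suppose $x$ has one. Add its at most $s_0$ defects to $K_0$ to obtain $K$, and choose $z\in P_{\bar K}$ uniformly. By Lemma~\ref{lem:density}, the point $(x_K,z)$ has the profile of $x$ with probability at least some $\varepsilon(p)>0$.

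Let $j\notin\Delta$. At least $\beta(p)$ coordinates are not $j$-full. Reveal the coordinates in order, and consider one outside $K$ to which Lemma~\ref{lem:full}(b) applies. If the current tuple is still a prefix of $S_{j,y}$, then with probability at least $1/|A|$ the next value either fails to extend it or has $w^j_i>0$. A point of $X_j$ never meets the first event and meets the second at most $s_j$ times. For large $\beta(p)$, the point therefore lies in $X_j$ with probability less than $\varepsilon(p)/d$. So some $(x_K,z)$ belongs to the cell, contradicting that $y$ is covered.

\emph{Step 2: if $m$ is the profile of a point $x$ and $m'\in N$, then $m+m'$ is not exposed.} We may assume $m_0+m'_0=s_0$. Then $m'$ is a sum of $h\le s_0$ non-zero local profiles of kinds in $\alpha$. Add the defects of $x$ to $K_0$ to obtain $K$. For large $\beta(p)$, applying Lemma~\ref{lem:petal} $h$ times gives distinct coordinates $i_1,\dots,i_h\notin K$ of those kinds with
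\[
  Z_{K\cup\{i_1,\dots,i_h\}}=Z_K\,g_{\{i_1\}}\cdots g_{\{i_h\}}.
\]
By Step~1 and~\eqref{eq:lambda}, $\Lambda$ vanishes on the left side. The right side is a non-negative combination of terms covered by~\eqref{eq:lambda}, and $[m+m']$ has a positive coefficient. So $\Lambda([m+m'])=0$.

\emph{Step 3: the same holds for $m''\in\hat N$.} Suppose $m+m''$ is exposed. The set $J=\{j\in\Delta:m_j\le s_j\}$ is in $\cJ$, because $W^J(y,x)\le T$. Take the element $m'\in N$ that the definition of $\hat N$ provides for $m''$ and $J$. Then $m+m'$ is exposed too, contradicting Step~2.

Since $G(y)$ is the sum of $[m]$ over the profiles of all points, the lemma follows from~\eqref{eq:lambda}.
\end{proof}

\subsection{Only boundedly many values occur}
Fix $\alpha$. For a vector $f$ of non-zero polynomials, write $f_J=b_J\xi^{e_J}u_J$ with $u_J(0)=1$, and put $\ell(f)=(\log u_J)_J\in\cR$. The logarithm is the usual power series, truncated modulo $\xi^{T+1}$. With $b_J$ and $e_J$ taken from $G(y)$, define
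\[
  v(y)=\big((e_J)_J,\ (b_J/|P|)_J,\ \ell(G(y))+\cU\big),\qquad
  \hat\gamma(y)=\gamma(y)+\sum\nolimits_{J\in\cJ}e_J(y).
\]
By (I1) and (I2), $\hat\gamma$ is a weight on $Y$, and $v$ is an invariant from $Y$ to the torsion-free abelian group $\ZZ^{\cJ_\Delta}\times\QQ_{>0}^{\cJ_\Delta}\times\cR/\cU$. The last factor is a quotient of vector spaces. Both maps can be evaluated in polynomial time by Lemma~\ref{lem:product}.

\begin{lem}\label{lem:finite}
For every $r$ there is a finite set, independent of the input, that contains $v(y)$ whenever $y\in Y$ and $\hat\gamma(y)\le r$.
\end{lem}
\begin{proof}
For $J\in\cJ_\Delta$, the points of minimum weight in $S_{J,y}$ form a subalgebra, and each has at most $r$ defects. Let $K$ consist of all their defects and all coordinates that are not clean. By Corollary~\ref{cor:light} and Lemma~\ref{lem:clean}, $K$ is a core of bounded size. For every $I\subseteq\bar K$, the vector $Z_{K\cup I}$ has the same lowest terms as $G(y)$. The offsets $w^j_*(y)$ are at most $r$. So by Lemma~\ref{lem:density}, $Z_{K\cup I}/|P|$ lies in a fixed finite set when $|I|$ is bounded. The case $I=\emptyset$ deals with the first two components of $v$.

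For the third, M\"obius inversion gives
\[
  \ell(G(y))=\sum_{I\subseteq\bar K}c_I,\qquad\text{where }c_I=\sum_{I'\subseteq I}(-1)^{|I\setminus I'|}\,\ell(Z_{K\cup I'}).
\]
Only points with at most $r+T$ defects affect $\ell(Z_{K\cup I})$, and the truncated logarithm is a polynomial of degree at most $T$. So $\ell(Z_{K\cup I})$ is a polynomial of degree at most $T(r+T)$ in the indicator vector of $I$. Hence $c_I=0$ for $|I|>T(r+T)$, and all $c_I$ lie in a fixed finite set. It remains to show that only boundedly many are outside $\cU$.

If too many are outside $\cU$, their index sets contain a sunflower with kernel $H$ and very many petals. Apply Lemma~\ref{lem:petal} to each core $K\cup H'$ with $H'\subseteq H$, and to subsets of the petals. It follows that some petal $I$ satisfies
\[
  \ell(Z_{K\cup H'\cup I'})=\ell(Z_{K\cup H'})+\log g_{I'}\qquad\text{for all }H'\subseteq H,\ I'\subseteq I.
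\]
If $H\ne\emptyset$, the alternating sum $c_{H\cup I}$ is zero. If $H=\emptyset$, it is a signed sum of the $\log g_{I'}$. These lie in $\cU$, because $g_{I'}\in\cU$ and $\cU$ is a $\QQ$-algebra. In both cases $c_{H\cup I}\in\cU$, a contradiction.
\end{proof}

\subsection{From invariants back to slices}

\begin{lem}\label{lem:flat}
Fix $r\in\NN$ and a finite set $V\subseteq\QQ$. Let $Y$ be a subalgebra of a product of sorts, $g$ a weight on $Y$, and $f\colon Y\to(\QQ,+)$ an invariant, both computable in polynomial time. Suppose that $g(y)\le r$ implies $f(y)\in V$. Then for $r'\le r$ and $c\in V$, the set $\{y\in Y:g(y)=r',\ f(y)=c\}$ is simple.
\end{lem}
\begin{proof}
Lemma~\ref{lem:product} for the lexicographic minimum gives
\[
  (g,f)(y)=(g_0,f_0)+\sum\nolimits_i(g_i,f_i)(y_i),
\]
where each $(g_i,f_i)$ is a lexicographically non-negative invariant. If $g(y)\le r$, every partial sum is a value of $(g,f)$ with first entry at most $r$, so it lies in $\{0,\dots,r\}\times V$. Hence at most $(r+1)|V|$ terms are non-zero, and all terms lie in the finite set $D$ of differences of elements of $\{0,\dots,r\}\times V$.

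There is a fixed finite list of lexicographically non-negative invariants on sorts such that each $(g_i,f_i)$ agrees with some member $(\tilde g_i,\tilde f_i)$ wherever $(g_i,f_i)$ takes a value in $D$. There are positive integers $M$ and $M'$, depending only on the list, such that every $M'(M\tilde g_i+\tilde f_i)$ is a weight. Let $w$ be their sum over $i$. On the set where $g\le r$, the weight $w$ is bounded and equals $M'(M(g-g_0)+f-f_0)$. So the required set is empty, or it is the intersection of the slice $g=r'$ with a slice $w=s$ of bounded level.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:box}]
Fix a region $R$. For each $\alpha$, the condition $\Lambda(G(y)\,\cU)=\{0\}$ depends only on $v(y)$. Indeed, if $v(y)=v(y')$, then in $\cR$ the vectors $G(y)$ and $G(y')$ differ by a positive scalar times the exponential of a nilpotent element of $\cU$, and this is a unit of $\cU$. Call a value of $v$ \emph{good} if it satisfies the condition.

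If $y\in R$ and $v(y)$ is good, then $\Lambda(G(y))=0$. By~\eqref{eq:lambda}, no point has an exposed profile, so $y$ is covered. Conversely, by Lemma~\ref{lem:robust} there is a bounded $r$ such that every covered $y\in R$ has $\hat\gamma(y)\le r$ and a good value $v(y)$ for some $\alpha$. So the covered part of $R$ is the union of the sets
\[
  R\cap\{y\in Y:\hat\gamma(y)=r',\ v(y)=c\}
\]
over all $\alpha$, all $r'\le r$, and all good $c$ in the finite set of Lemma~\ref{lem:finite}. A fixed linear combination of coordinates and $p$-adic valuations maps the range group of $v$ homomorphically to $\QQ$, injectively on that finite set. Each of these boundedly many sets is therefore simple by Lemma~\ref{lem:flat}.

The output uses only the subalgebras $\pi S_J$ and their intersections, with capped tables. Its size is thus linear in that of the input. The algorithm makes a bounded number of calls to Lemma~\ref{lem:product}, whose evaluations call that lemma again, to a nesting depth independent of $t$. So $t$ affects the running time only by a constant factor.
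\end{proof}

\section{The lower bound}\label{sec:hard}

In this section $\cA$ is an arbitrary structure. The \emph{$h$-formulae} are built from atoms by conjunction, existential quantification and the guarded quantifier
\[
  \forall z\,[\varphi\Rightarrow\chi]\ :=\ \exists z\,\varphi\ \land\ \lnot\exists z\,(\varphi\land\lnot\chi).
\]
We prove Theorem~\ref{thm:hard} under the weaker hypothesis that some $h$-formula defines a non-rectangular relation.

\begin{lem}\label{lem:merge}
Fix an $h$-formula $\eta$ with $k$ negations. Any conjunction $\eta(u_1)\land\dots\land\eta(u_n)$ can be rewritten in polynomial time as an equivalent formula with $k$ negations.
\end{lem}
\begin{proof}
Use induction on $\eta$, with separate bound variables for each $i$. Conjunctions and existential quantifiers commute with $\bigwedge_i$. Moreover, $\bigwedge_i\forall z_i\,[\varphi_i\Rightarrow\chi_i]$ is equivalent to $\forall z_1\dots z_n\,[\bigwedge_i\varphi_i\Rightarrow\bigwedge_i\chi_i]$, because both assert that all guards are satisfiable.
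\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $S$ be the given relation, and take intersecting fibres with $S_a\not\subseteq S_b$. For a pair $u=(u_1,u_2)$ put $\langle u\rangle=S_{u_1}\cap S_{u_2}$. Write $u\preceq u'$ if $\emptyset\ne\langle u\rangle\subseteq\langle u'\rangle$. This is an $h$-definable preorder on the pairs with $\langle u\rangle\ne\emptyset$. Given a pair $o$, call $u$ \emph{positive} if $o\preceq u$ and $u\not\preceq o$. For $o=(a,b)$, the pair $(a,a)$ is positive. Define $h$-formulae with parameter $o$:
\begin{align*}
 \Dis(u_1,\dots,u_m)&:=\forall z\,\big[\,o\preceq z\land\textstyle\bigwedge_i z\preceq u_i\ \Rightarrow\ z\preceq o\,\big],\\
 \Split(e,p,p')&:=\Dis(p,p')\land\forall z\,\big[\,z\preceq e\land\Dis(z,p)\land\Dis(z,p')\ \Rightarrow\ z\preceq o\,\big].
\end{align*}
The first says that its arguments lie above $o$ and have no positive common lower bound. For positive $e$, both $\Split(e,e,o)$ and $\Split(e,o,e)$ hold. If $\Split(e,p,p')$ holds, then below every positive $z\preceq e$ there is a positive element lying below exactly one of $p$ and $p'$.

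We may assume that $\ell$ is odd. Take a quantified Boolean formula $\exists V_1\forall V_2\cdots\exists V_\ell\,\Psi$ with $\Psi$ in 3-CNF. The $i$th \emph{move} consists of a positive $e_i$, with $e_i\preceq e_{i-1}$ if $i>1$, and of pairs $p_v,p_{\lnot v}$ with $\Split(e_i,p_v,p_{\lnot v})$ for all $v\in V_i$. Consider the sentence
\[
  \exists o\ \exists\,\text{move}_1\ \forall\,\text{move}_2\cdots\exists\,\text{move}_\ell\ \bigwedge\nolimits_{(l_1\lor l_2\lor l_3)\in\Psi}\Dis(e_\ell,p_{\lnot l_1},p_{\lnot l_2},p_{\lnot l_3}).
\]
By Lemma~\ref{lem:merge}, it can be written with $O(\ell)$ negations.

Say that a positive $z$ makes a literal $l$ true if $z\preceq p_l$. The winner of the Boolean game plays as follows. On her turn she picks an $e_i$ that gives a truth value to every variable of the preceding move, by using its splits one after another. She then encodes her Boolean reply by $(e_i,o)$ or $(o,e_i)$ for each variable.

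If she is the existential player, $e_\ell$ determines a satisfying assignment. Every clause then has a literal $l$ with $e_\ell\preceq p_l$, and $\Dis(p_l,p_{\lnot l})$ gives the conjunct of that clause. If she is the universal player, take a positive $z\preceq e_\ell$ that also gives truth values to $V_\ell$. The resulting assignment falsifies a clause, and $z$ refutes the conjunct of that clause. So the sentence is true exactly when the Boolean formula is.
\end{proof}

\section{Instantiation to arithmetic, groups and graphs}\label{sec:inst}

\begin{cor}\label{cor:dec}
In each of the following cases, all $k$-negations fragments of $\cA$ are decidable in polynomial time if the stated condition holds. Otherwise, for every $\ell$, one of them is $\Sigma^{\mathrm P}_\ell$-hard.
\begin{enumerate}
\item[(a)] $\cA$ expands $(\ZZ,0,1,+,=)$ by finitely many arbitrary relations. The condition is that each non-empty relation is a shifted lattice, that is, a coset of a subgroup of some $\ZZ^r$.
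\item[(b)] $\cA$ expands a finite group $G$. The condition is that each non-empty relation, including the graph of multiplication, is a coset of a subgroup of some $G^r$.
\item[(c)] $\cA$ has two elements. The condition is that each relation is affine over $\ZZ/2\ZZ$.
\item[(d)] $\cA$ is a finite undirected graph, with loops allowed. The condition is that the edge relation is rectangular.
\end{enumerate}
\end{cor}
\begin{proof}
In a group, let $a,b,c\in S\subseteq G^r$. The pp-definable relation $\{(x,y):xy\in S\}$ contains $(b,1)$, $(b,b^{-1}c)$ and $(a,1)$. If it is rectangular then $ab^{-1}c\in S$, so $S$ is a coset. Theorem~\ref{thm:hard} now gives hardness in (a) and (b). Shifted lattices are pp-definable in weak Presburger arithmetic, whose $k$-negations fragments are decidable in polynomial time~\cite{HMP26}. This completes (a). For (b), the map
\[
  \psi(x_1,x_2,x_3,x_4)=(x_1,\ x_2,\ x_3x_1^{-1}x_2,\ x_4x_2^{-1}x_1)
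\]
is an exchange algebra preserving all cosets, so Sections~\ref{sec:qe} and~\ref{sec:cover} apply.

If all pp-definable relations of a finite structure are rectangular, they are preserved by a Mal'tsev operation~\cite{DR13}. On two elements they are then affine, by Post's classification~\cite{Pos41}. Non-empty affine relations are cosets, so the same $\psi$ proves (c).

In (d), hardness is immediate. If the edge relation is rectangular, each component is an isolated vertex, a complete bipartite graph, or a complete graph with all loops. Counting solutions of conjunctions then takes polynomial time~\cite{DG00}. So either $\cA$ is strongly balanced and Theorem~\ref{thm:main} applies, or $\mathrm{FP}=\#\mathrm P$. In the latter case the polynomial hierarchy, which contains each fragment, collapses to P.
\end{proof}

\section{Conclusion}

Over a finite structure, a fixed number of negations does not change whether solutions can be counted in polynomial time. For deciding satisfiability it can make a large difference: unless $\mathrm P=\mathrm{NP}$, tractability for all $k$ forces every $h$-definable relation to be rectangular. This excludes every theory with an order relation, and makes weak Presburger arithmetic maximal.

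One case is left open. We do not know the complexity of deciding the $k$-negations fragments of a finite structure that passes this rectangularity test but is not strongly balanced. Our elimination depends on exact generating polynomials, so that case will need other invariants.

\end{document}
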